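\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\AndI}{\mathcal{A}^{\mathrm{I}}}
\newcommand{\Ascbot}{\mathsf{Ascbot}}
\newcommand{\Desbot}{\mathsf{Desbot}}
\newcommand{\Odd}{\mathsf{Odd}}
\newcommand{\Ldef}{\mathsf{Ldef}}
\newcommand{\Mdef}{\mathsf{Mdef}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\odd}{\mathsf{odd}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\pen}{\mathsf{pen}}
\newcommand{\mate}{\mathsf{mate}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\tip}{\mathsf{tip}}
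\newcommand{\ew}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf The Jacobi--Andr\'e equidistribution\\[3pt] extends to all permutations}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Lin, Wen and Yan recently found a bijection from Jacobi permutations to Andr\'e~I permutations that sends the ascent bottoms and the last letter to the descent bottoms and the first letter. We extend their theorem to the whole symmetric group. Our bijection also sends the set of letters at which the Jacobi condition fails to the set of letters at which the Andr\'e condition fails. For this the Andr\'e condition is written as a comparison of last letters; with the usual comparison of maxima, the extension is false for every length $n\ge4$. On Jacobi permutations the bijection carries one more statistic, the penultimate letter. We further extend the equidistribution to colored permutations, where parity is replaced by a congruence modulo any $r\ge2$. Finally, we give closed formulas for the joint distributions of the corresponding numerical statistics.

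\section{Introduction}

The Jacobi elliptic functions with modulus $k$ are the solutions of
\[
\mathrm{sn}'=\mathrm{cn}\,\mathrm{dn},\qquad
\mathrm{cn}'=-\mathrm{sn}\,\mathrm{dn},\qquad
\mathrm{dn}'=-k^2\,\mathrm{sn}\,\mathrm{cn}
\]
with values $0,1,1$ at the origin. Viennot~\cite{Vie} explained their Taylor coefficients by means of the Jacobi permutations. These share the exponential generating function $\tan z+\sec z=\sum_{n\ge0}E_nz^n/n!$ with the Andr\'e permutations of Foata and Sch\"utzenberger~\cite{FS}. Our aim is to show that the refined correspondence between the two families found in~\cite{LWY} is a special case of an equidistribution over all permutations.

Let $\Sym_S$ be the set of permutations of a finite set $S$ of positive integers, written as words. We use the subscript $n$ in place of $S=[n]=\{1,\dots,n\}$. For $\pi=\pi_1\cdots\pi_n$, put
\begin{gather*}
\first(\pi)=\pi_1,\qquad \last(\pi)=\pi_n,\qquad \pen(\pi)=\pi_{n-1}\quad(n\ge2),\\
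\Ascbot(\pi)=\{\pi_i:\pi_i<\pi_{i+1}\},\qquad
\Desbot(\pi)=\{\pi_i:\pi_{i-1}>\pi_i\},
\end{gather*}
and let $\asc(\pi)$ and $\des(\pi)$ be the sizes of these two sets. For the empty word $\ew$ we set $\first(\ew)=\last(\ew)=\max(\ew)=0$. Given a letter $x$ of $\pi$, let $\lambda_x(\pi)$ (resp., $\rho_x(\pi)$) be the longest factor immediately to the left (resp., right) of $x$ whose letters all exceed $x$. These are the factors in the $x$-factorization of Foata and Strehl~\cite{FSt}.

A permutation $\pi$ is a \emph{Jacobi permutation} if every $\rho_x(\pi)$ has even length. Words of length at most one are \emph{Andr\'e~I permutations}. A longer word $uxv$ with smallest letter $x$ is an Andr\'e~I permutation if $u$ and $v$ are, and $\max(u)<\max(v)$. We write $\Jac_S$ and $\AndI_S$ for these two subsets of $\Sym_S$.

Henke, Hoffman, Stephens, Yuan and Zhuang~\cite{HHSSY} showed that $\asc$ and $\last$ on $\Jac_n$ are distributed as $\des$ and $\first$ on $\AndI_n$, respectively, and conjectured that the joint distributions agree. Lin, Wen and Yan proved the conjecture in the following stronger form.

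\begin{theorem}[{\cite[Theorem~1.4]{LWY}}]\label{thm:LWY}
There is a bijection $\Omega:\Jac_S\to\AndI_S$ satisfying $(\Ascbot,\last)\pi=(\Desbot,\first)\Omega(\pi)$.
\end{theorem}

To pass to arbitrary permutations, we record the letters at which the two conditions fail. Define
\begin{align*}
\Odd(\pi)&=\{x:\rho_x(\pi)\text{ has an odd number of left-to-right minima}\},\\
\Mdef(\sigma)&=\{x:\max(\lambda_x(\sigma))>\max(\rho_x(\sigma))\},\\
\Ldef(\sigma)&=\{x:\last(\lambda_x(\sigma))>\last(\rho_x(\sigma))\}.
\end{align*}
In the tree language of~\cite{LWY}, the first set consists of the nodes that are not Jacobi nodes, and the second of those that are not Andr\'e~I nodes. We check in Lemma~\ref{lem:empty} that
\begin{equation}\label{eq:empty}
\begin{aligned}
\pi\in\Jac_S&\iff\Odd(\pi)=\emptyset,\\
\sigma\in\AndI_S&\iff\Mdef(\sigma)=\emptyset\iff\Ldef(\sigma)=\emptyset.
\end{aligned}
\end{equation}
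The set $\Odd(\pi)$ is also the set of non-root vertices with an odd number of children in the increasing tree of $\pi$. Trees without such vertices were studied by Kuznetsov, Pak and Postnikov~\cite{KPP}. Chen and Fu~\cite{CF} and Lin and Ma~\cite{LM} studied the number of vertices of each degree parity.

We need one more statistic. Take the longest prefix of $\sigma$ that has at most two left-to-right minima, and let $v$ be the longest suffix of this prefix whose letters all exceed $\sigma_1$. Set $\mate(\sigma)=\first(v)$. For example, if $\sigma=452637819$, then the prefix is $4526378$, so $v=78$ and $\mate(\sigma)=7$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite set $S$ of positive integers there is an explicit bijection $\Psi:\Sym_S\to\Sym_S$ such that
\begin{equation}\label{eq:main}
(\Ascbot,\Odd,\last)\pi=(\Desbot,\Ldef,\first)\Psi(\pi)
\end{equation}
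for all $\pi\in\Sym_S$. If $|S|\ge2$ and no element of $\Odd(\pi)$ is smaller than $\last(\pi)$, then also $\pen(\pi)=\mate(\Psi(\pi))$. In particular, for $|S|\ge2$ the map $\Psi$ restricts to a bijection $\Jac_S\to\AndI_S$ with
\begin{equation}\label{eq:restricted}
(\Ascbot,\last,\pen)\pi=(\Desbot,\first,\mate)\Psi(\pi).
\end{equation}
\end{theorem}

Thus Theorem~\ref{thm:LWY} is the case $\Odd(\pi)=\emptyset$ of~\eqref{eq:main}, and~\eqref{eq:restricted} refines it on its own domain. The penultimate letter is the subject of two further conjectures of~\cite{HHSSY}. These were settled in~\cite{LWY} by a separate bijection, which does not track ascents.

The map $\Omega$ moves subtrees along the path to the largest label, as does a recent bijection of Fu~\cite{Fu} on strict binary trees. Our map is a recursion on the two smallest letters, and its inverse is a recursion of the same form. The proof uses neither Theorem~\ref{thm:LWY} nor the equality $|\Jac_S|=|\AndI_S|$.

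One might expect~\eqref{eq:main} to hold with $\Mdef$ in place of $\Ldef$. Our second result shows that it does not, although much of it survives.

\begin{theorem}\label{thm:max}
For every $n\ge4$, the pairs $(\Odd,\last)$ and $(\Mdef,\first)$ have different distributions on $\Sym_n$. However, for every $n\ge1$ there is a bijection $\Psi':\Sym_n\to\Sym_n$ such that
\[
(\Ascbot,\Odd)\pi=(\Desbot,\Mdef)\Psi'(\pi),
\]
and such that $\last(\pi)=k$ if and only if $\first(\Psi'(\pi))=k$, whenever $k$ is smaller than all elements of $\Odd(\pi)$.
\end{theorem}

Our third result replaces parity by an arbitrary modulus $r\ge2$. Let $\Sym_{n,r}$ be the set of \emph{colored permutations} $(\pi,c)$, where $\pi\in\Sym_n$ and $c:[n]\to[r-1]$ colors the letters. The statistics $\Ascbot$, $\Desbot$, $\first$ and $\last$ ignore the colors. We put $x$ in $\Odd_r(\pi,c)$ if the sum of the colors of the left-to-right minima of $\rho_x(\pi)$ is not divisible by $r$. We put $x$ in $\Ldef_r(\sigma,c)$ if $\last(\lambda_x(\sigma))$ exceeds every right-to-left minimum of $x\rho_x(\sigma)$ that has the color of $x$. For $r=2$ these sets are $\Odd$ and $\Ldef$.

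\begin{theorem}\label{thm:color}
For all $n\ge1$ and $r\ge2$ there is a bijection $\Psi_r:\Sym_{n,r}\to\Sym_{n,r}$ such that
\[
(\Ascbot,\Odd_r,\last)(\pi,c)=(\Desbot,\Ldef_r,\first)\Psi_r(\pi,c).
\]
\end{theorem}

Finally, we compute the numerical distributions in Theorem~\ref{thm:main}. Let $\odd(\pi)=|\Odd(\pi)|$. Writing $k=\last(\pi)$ and $l=\pen(\pi)$, define
\begin{align*}
F(x,y)&=\sum_{n\ge1}\sum_{\pi\in\Sym_n}t^{\asc(\pi)}s^{\odd(\pi)}
\frac{x^{k-1}}{(k-1)!}\frac{y^{n-k}}{(n-k)!},\\
G(x,v,y)&=\sum_{n\ge2}\sum_{\substack{\pi\in\Sym_n\\ l>k}}t^{\asc(\pi)}s^{\odd(\pi)}
\frac{x^{k-1}}{(k-1)!}\frac{v^{l-k-1}}{(l-k-1)!}\frac{y^{n-l}}{(n-l)!}.
\end{align*}
By Theorem~\ref{thm:main}, the series $F$ also counts permutations by $(\des,|\Ldef|,\first)$. Every Jacobi permutation of length at least two has $l>k$, so at $s=0$ the series $G$ counts Andr\'e~I permutations by $(\des,\first,\mate)$.

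\begin{theorem}\label{thm:gf}
Let $\delta=\sqrt{1-2t+s^2t^2}$, $C(z)=\cosh(\delta z/2)$ and $H(z)=\delta^{-1}\sinh(\delta z/2)$. Put $N=C+(1-st)H$ and $Z=C-(1+st)H$. Then
\begin{align}
F(x,y)&=\frac{N(y-x)}{Z(x+y)}
=\frac{(\delta+1-st)e^{\delta y}+(\delta-1+st)e^{\delta x}}
{(\delta+1+st)+(\delta-1-st)e^{\delta(x+y)}},\label{eq:F}\\
G(x,v,y)&=\frac{N(x+y-v)-2(1-t)H(x)N(y-v)}{Z(x+v+y)}.\label{eq:G}
\end{align}
\end{theorem}

Setting $s=0$ in~\eqref{eq:F} gives \cite[Theorem~1.7]{LWY}. Setting $t=1$ in~\eqref{eq:G} gives $G(x,v,y)=F(v,x+y)$. At $s=0$ this says that the permutations in $\Jac_n$ ending with the letters $l,k$ are as many as those in $\Jac_{n-1}$ ending with $l-k$, which amounts to \cite[Conjecture~9.4]{HHSSY}, proved in~\cite{LWY}. We also obtain an expansion in terms of Andr\'e permutations.

\begin{corollary}\label{cor:gamma}
Let $a_{n,i,k}$ be the number of $\sigma\in\AndI_n$ with $\des(\sigma)=i$ and $\first(\sigma)=k$. For $1\le k\le n$,
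\[
\sum_{\substack{\pi\in\Sym_n\\ \last(\pi)=k}}t^{\asc(\pi)}s^{\odd(\pi)}
=\sum_{i\ge0}\bigl(a_{n,i,k}+st\,a_{n,i,n+1-k}\bigr)(t+st)^i(1+st)^{n-2-2i}.
\]
\end{corollary}

Summing over $k$ at $s=1$ recovers the Foata--Sch\"utzenberger $\gamma$-expansion of the Eulerian polynomials~\cite{FS}.

{\bf Outline.} In Sec.~\ref{sec:main} we construct $\Psi$ and prove Theorem~\ref{thm:main}. Theorems~\ref{thm:max} and~\ref{thm:color} are proved in Sec.~\ref{sec:max} and Sec.~\ref{sec:color}, respectively. Sec.~\ref{sec:gf} contains the proofs of Theorem~\ref{thm:gf} and Corollary~\ref{cor:gamma}.

\section{The construction of \texorpdfstring{$\Psi$}{Psi} and proof of Theorem~\ref{thm:main}}\label{sec:main}

It is convenient to reverse the permutations on the Jacobi side. Write $\sigma^{\mathrm{rev}}$ for the reversal of $\sigma$, and put
\[
\Odd^*(\sigma)=\Odd(\sigma^{\mathrm{rev}})
=\{x:\lambda_x(\sigma)\text{ has an odd number of right-to-left minima}\}.
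\]
Let $\chi(P)$ be $1$ or $0$ according as the statement $P$ holds or fails.

Call a factor $u$ of $\sigma$ a \emph{block} if each letter adjacent to $u$ in $\sigma$ is smaller than all letters of $u$. For a letter $y$ of a block $u$ we have $\lambda_y(\sigma)=\lambda_y(u)$ and $\rho_y(\sigma)=\rho_y(u)$. Moreover, $y\in\Desbot(\sigma)$ exactly when $\lambda_y(\sigma)\ne\ew$. Hence membership of $y$ in each of $\Desbot$, $\Odd$, $\Odd^*$, $\Ldef$ and $\Mdef$ is the same for $u$ as for $\sigma$. We refer to this fact as \emph{locality}.

\begin{lemma}\label{lem:empty}
The equivalences in~\eqref{eq:empty} hold.
\end{lemma}

\begin{proof}
If $y_1,\dots,y_d$ are the left-to-right minima of $\rho_x(\pi)$, then
\[
\rho_x(\pi)=y_1\rho_{y_1}(\pi)\cdots y_d\rho_{y_d}(\pi).
\]
So $d$ is even when $\pi$ is Jacobi. Conversely, if $d$ is even for every $x$, then downward induction on $x$ shows that every $\rho_x(\pi)$ has even length.

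The statement about $\Mdef$ follows from the recursive definition and locality. For $\Ldef$ we use induction on the length. Let $\sigma=uxv$ with smallest letter $x$. Each of the conditions $\sigma\in\AndI_S$ and $\Ldef(\sigma)=\emptyset$ implies that $u$ and $v$ are Andr\'e~I permutations with $\Ldef(u)=\Ldef(v)=\emptyset$. By the recursive definition, an Andr\'e~I permutation ends with its largest letter. Hence $\last(u)=\max(u)$ and $\last(v)=\max(v)$, and the two conditions at $x$ coincide.
\end{proof}

Let $|S|\ge2$, and let $x<m$ be the two smallest elements of $S$. For possibly empty words $w,a,b$ such that $wab$ is a permutation of $S\setminus\{x,m\}$, set
\begin{equation}\label{eq:forms}
\begin{aligned}
J_0(w,a,b)&=w\,x\,a\,m\,b,&\qquad J_1(w,a,b)&=w\,m\,a\,x\,b,\\
A_0(w,a,b)&=w\,x\,a\,m\,b,& A_1(w,a,b)&=w\,m\,b\,x\,a.
\end{aligned}
\end{equation}
Every $\sigma\in\Sym_S$ has exactly one expression of the form $J_i(w,a,b)$ and exactly one of the form $A_i(w,a,b)$. In each of them $w$, $a$ and $b$ are blocks. The second pair of forms was used by Foata and Han~\cite{FH} in their bijection between the two kinds of Andr\'e permutations.

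The \emph{$J$-type} of $\sigma$ is the pair $\bigl(\chi(x\in\Odd^*(\sigma)),\chi(m\in\Odd^*(\sigma))\bigr)$. The \emph{$A$-type} is defined in the same way from $\Ldef(\sigma)$. The key observation is that the two types obey the same rule. For $p,q\in\{0,1\}$, let
\[
\tau_0(p,q)=(p,q)\qquad\text{and}\qquad\tau_1(p,q)=(1-q,p).
\]

\begin{lemma}\label{lem:types}
Let $i\in\{0,1\}$.
\begin{itemize}
\item[\upshape(i)] The $J$-type of $J_i(w,a,b)$ is $\tau_i(p,q)$, where
\[
p=\chi(x\in\Odd^*(wxb)),\qquad q=\chi(x\in\Odd^*(axb)).
\]
\item[\upshape(ii)] The $A$-type of $A_i(w,a,b)$ is $\tau_i(p,q)$, where
\[
p=\chi(x\in\Ldef(wxb)),\qquad q=\chi(x\in\Ldef(axb)).
\]
\item[\upshape(iii)] The following holds in both $J_i(w,a,b)$ and $A_i(w,a,b)$. For $i=0$, the letter $x$ is a descent bottom if and only if $w\ne\ew$, and $m$ is one if and only if $a\ne\ew$. For $i=1$, the letter $x$ is a descent bottom, and $m$ is one if and only if $w\ne\ew$. The first letter is $\first(w)$ if $w\ne\ew$; otherwise it is $x$ for $i=0$ and $m$ for $i=1$.
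\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $p$ and $q$ are the parities of the numbers of right-to-left minima of $w$ and $a$. In $J_0$ we have $\lambda_x=w$ and $\lambda_m=a$. In $J_1$ we have $\lambda_m=w$ and $\lambda_x=wma$, and the right-to-left minima of $wma$ are $m$ and those of $a$.

(ii) Here $p=\chi(\last(w)>\last(b))$ and $q=\chi(\last(a)>\last(b))$. In $A_0$ we have $(\lambda_m,\rho_m)=(a,b)$ and $(\lambda_x,\rho_x)=(w,amb)$. Since $m$ is smaller than all letters of $w$, the inequality $\last(w)>\last(amb)$ is equivalent to $\last(w)>\last(b)$, even when $b=\ew$. So the type is $(p,q)$.

In $A_1$ we have $(\lambda_m,\rho_m)=(w,b)$ and $(\lambda_x,\rho_x)=(wmb,a)$. If $b\ne\ew$, then $x\in\Ldef$ means $\last(b)>\last(a)$, that is, $q=0$. If $b=\ew$, then $x\in\Ldef$ means $m>\last(a)$, that is, $a=\ew$. This is again equivalent to $q=0$. So the type is $(1-q,p)$.

Part (iii) is read off from~\eqref{eq:forms}.
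\end{proof}

Call a pair \emph{diagonal} if its two entries are equal. The next lemma shows that, once we know whether a type is diagonal, only one of $p$ and $q$ matters.

\begin{lemma}\label{lem:diag}
For all $p,q\in\{0,1\}$, exactly one of $\tau_0(p,q)$ and $\tau_1(p,q)$ is diagonal. The diagonal one equals $(p,p)$, and the other equals $(1-q,q)$.
\end{lemma}

\begin{proof}
If $p=q$, then $\tau_0=(p,p)$ and $\tau_1=(1-q,q)$. If $p=1-q$, then $\tau_0=(1-q,q)$ and $\tau_1=(p,p)$.
\end{proof}

{\bf The construction of the map $\Phi$.}
We define $\Phi:\Sym_S\to\Sym_S$ by induction on $|S|$. For $|S|\le1$ it is the identity. For $\sigma=J_i(w,a,b)$ we set $\Phi(\sigma)=A_{i'}(w',a',b')$, where $i',w',a',b'$ are determined as follows.
\begin{itemize}
\item {\bf Case 1: $w=\ew$.} Put $w'=\ew$, $a'xb'=\Phi(axb)$ and $i'=i$.
\item {\bf Case 2: $w\ne\ew$ and $a=\ew$.} Put $w'xb'=\Phi(wxb)$, $a'=\ew$ and $i'=i$.
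\item {\bf Case 3: $w,a\ne\ew$ and the $J$-type of $\sigma$ is diagonal.} Put $w'xb'=\Phi(wxb)$ and $a'=\Phi(a)$. Choose $i'$ so that the $A$-type of $A_{i'}(w',a',b')$ is diagonal.
\item {\bf Case 4: $w,a\ne\ew$ and the $J$-type of $\sigma$ is not diagonal.} Put $w'=\Phi(w)$ and $a'xb'=\Phi(axb)$. Choose $i'$ so that the $A$-type of $A_{i'}(w',a',b')$ is not diagonal.
\end{itemize}
In Cases 3 and 4 there is exactly one such $i'$, by Lemmas~\ref{lem:types}(ii) and~\ref{lem:diag}.

For example, $\sigma=5726413=J_1(57,64,3)$ has $J$-type $(0,0)$, so it falls under Case~3. Case~1 gives $\Phi(64)=64$ and $\Phi(571)=517$, and then Case~2 gives $\Phi(5713)=5137$. Hence $(w',a',b')=(5,64,37)$, and we find $i'=0$ and $\Phi(\sigma)=5164237$. Both words begin with $5$ and have descent bottoms $1,2,4$, and $\Odd^*(\sigma)=\Ldef(\Phi(\sigma))=\{4\}$.

\begin{theorem}\label{thm:Phi}
The map $\Phi:\Sym_S\to\Sym_S$ is a bijection, and
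\begin{equation}\label{eq:Phi}
(\Desbot,\Odd^*,\first)\sigma=(\Desbot,\Ldef,\first)\Phi(\sigma).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $|S|$, the case $|S|\le1$ being trivial. Keep the notation of the construction.

The words $w,a,b$ are blocks of $\sigma$, and each nonempty one is a block of a shorter word to which $\Phi$ is applied. Likewise, each nonempty one of $w',a',b'$ is a block of the image of such a shorter word, and a block of $\Phi(\sigma)$. By locality and induction, the sets on the two sides of~\eqref{eq:Phi} agree outside $\{x,m\}$.

Since $\Phi$ preserves the first letter of shorter words, in all four cases we have
\begin{equation}\label{eq:firsts}
\first(w')=\first(w)\qquad\text{and}\qquad\first(a')=\first(a).
\end{equation}
In particular $w'$ is empty exactly when $w$ is, and similarly for $a'$ and $a$. In Cases~1 and~2 we have $i'=i$, so Lemma~\ref{lem:types}(iii) shows that $\Desbot$ and $\first$ are preserved. In Cases~3 and~4, whatever the indices are, both $\sigma$ and $\Phi(\sigma)$ begin with $\first(w)$ and have $x$ and $m$ as descent bottoms.

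Next we compare the $J$-type of $\sigma$ with the $A$-type of $\Phi(\sigma)$. Let $p,q$ be the numbers of Lemma~\ref{lem:types}(i) for $(w,a,b)$, and let $p',q'$ be those of Lemma~\ref{lem:types}(ii) for $(w',a',b')$. By induction, $q'=q$ in Cases~1 and~4, and $p'=p$ in Cases~2 and~3. In Case~1 we also have $p=p'=0$, and in Case~2 we also have $q=q'=0$. So in these two cases both types equal $\tau_i(p,q)$. By Lemma~\ref{lem:diag}, both types equal $(p,p)$ in Case~3, and both equal $(1-q,q)$ in Case~4. This proves~\eqref{eq:Phi}.

It remains to recover $\sigma$ from $\Phi(\sigma)$. The word $\Phi(\sigma)$ determines $i',w',a',b'$. Its $A$-type and the emptiness of $w'$ and $a'$ tell us which case was used. Applying $\Phi^{-1}$ to the shorter words of that case gives $w,a,b$. Finally, $i=i'$ in Cases~1 and~2, while in Cases~3 and~4 the index $i$ is determined by Lemmas~\ref{lem:types}(i) and~\ref{lem:diag}. Thus $\Phi$ is an injection of the finite set $\Sym_S$ into itself, hence a bijection.
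\end{proof}

\begin{lemma}\label{lem:mate}
Suppose that $\sigma$ has length at least two and that no element of $\Odd^*(\sigma)$ is smaller than $\sigma_1$. Then $\mate(\Phi(\sigma))=\sigma_2$.
\end{lemma}

\begin{proof}
Write $\sigma=J_i(w,a,b)$ and use induction on the length.

If $w=\ew$ and $i=0$, then $\sigma=xamb$ and $\Phi(\sigma)=xa'mb'$. These words have the same second letter by~\eqref{eq:firsts}. As $\Phi(\sigma)$ begins with its minimum, this letter is $\mate(\Phi(\sigma))$.

If $w=\ew$ and $i=1$, then $\sigma=m\,a\,x\,b$. Since $x<\sigma_1$, we have $x\notin\Odd^*(\sigma)$, which forces $a\ne\ew$. The word $\Phi(\sigma)=mb'xa'$ has two left-to-right minima, so $\mate(\Phi(\sigma))=\first(a')=\first(a)=\sigma_2$.

Now let $w\ne\ew$. Then $x,m<\sigma_1$, so the $J$-type of $\sigma$ is $(0,0)$. Hence we are in Case~2 or~3, and $p=0$ in Lemma~\ref{lem:types}(i). It follows that $w$ has length at least two and, by locality, that $wxb$ satisfies the hypothesis of the lemma. By induction, $\mate(w'xb')=\sigma_2$. It suffices to show that the three words
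\[
w'xb',\qquad w'xa'mb',\qquad w'mb'xa'
\]
have the same value of $\mate$. If $w'$ has at least two left-to-right minima, then the prefix used to define $\mate$ is the same prefix of $w'$ for all three words. Otherwise the three prefixes are $w'xb'$, $w'xa'mb'$ and $w'mb'$. Each of them ends with $b'$, preceded by a letter smaller than $\first(w')$. So they have the same longest suffix of letters exceeding $\first(w')$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Set $\Psi(\pi)=\Phi(\pi^{\mathrm{rev}})$. Reversal turns $(\Ascbot,\Odd,\last)$ into $(\Desbot,\Odd^*,\first)$, and the penultimate letter into the second letter. The theorem now follows from Theorem~\ref{thm:Phi} and Lemmas~\ref{lem:mate} and~\ref{lem:empty}.
\end{proof}

The restriction of $\Psi$ to $\Jac_4$ is shown below.
\[
\begin{array}{c|ccccc}
\pi&4321&2431&4132&3142&2143\\
\Psi(\pi)&1234&1324&2134&2314&3124\\\hline
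\Ascbot(\pi)=\Desbot(\Psi(\pi))&\emptyset&\{2\}&\{1\}&\{1\}&\{1\}\\
\pen(\pi)=\mate(\Psi(\pi))&2&3&3&4&4
\end{array}
\]

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

We compare $\Ldef$ with $\Mdef$ by encoding a permutation as a sequence of choices. This is in the spirit of Fran\c{c}on and Viennot~\cite{FV}, but the letters are processed from the largest to the smallest.

\begin{lemma}\label{lem:Theta}
There is a bijection $\Theta:\Sym_n\to\Sym_n$ with
\[
(\Desbot,\Ldef)\sigma=(\Desbot,\Mdef)\Theta(\sigma).
\]
Moreover, if $k$ is smaller than all elements of $\Ldef(\sigma)$, then $\first(\sigma)=k$ if and only if $\first(\Theta(\sigma))=k$.
\end{lemma}

\begin{proof}
Let $\kappa$ be one of the functions $\last$ and $\max$. For $\sigma\in\Sym_n$ and $0\le x\le n$, let $L_x=(u_1,\dots,u_h)$ list the maximal nonempty factors of $\sigma$ whose letters exceed $x$, in increasing order of $\kappa$. Put $u_0=\ew$. For $x\ge1$, define $i_x$ and $j_x$ by $\lambda_x(\sigma)=u_{i_x}$ and $\rho_x(\sigma)=u_{j_x}$. Then $L_{x-1}$ arises from $L_x$ by removing $u_{i_x}$ and $u_{j_x}$, when nonempty, and inserting $u_{i_x}xu_{j_x}$. We call $(i_x,j_x)_{x\in[n]}$ the \emph{$\kappa$-code} of $\sigma$. It determines $\sigma$, since $L_n$ is empty and $L_0=(\sigma)$.

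Conversely, start with the empty list. For $x=n,\dots,1$, choose indices $i_x,j_x$ between $0$ and the current length of the list, distinct unless both are $0$, and update the list as above. If one word remains at the end, then the chosen sequence is its $\kappa$-code. Each step changes the length of the list by $1-\chi(i_x>0)-\chi(j_x>0)$. Hence the set of codes does not depend on $\kappa$.

Let $\Theta(\sigma)$ be the permutation whose $\max$-code is the $\last$-code of $\sigma$. For both codes, $x$ is a descent bottom if and only if $i_x>0$. The inequality $i_x>j_x$ expresses $x\in\Ldef$ for the $\last$-code, and $x\in\Mdef$ for the $\max$-code. This proves the first assertion.

Suppose that $i_x\le j_x$. If $j_x>0$, then the new word has the same value of $\kappa$ as $u_{j_x}$, and takes its place in the list. If $i_x=j_x=0$, then the new word is the single letter $x$, and goes to the front. This description is the same for both choices of $\kappa$. So if $i_x\le j_x$ for all $x\le k$, then for each $x<k$ the position in $L_x$ of the word containing $k$ depends only on the code. The permutation begins with $k$ if and only if $i_k=0$ and this position differs from $j_x$ for every $x<k$. The second assertion follows.
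\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:max}}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:Theta}, the map $\Psi'=\Theta\circ\Psi$ has the required properties. Now let $n\ge4$. If $\first(\sigma)=n$, then $n$ lies in $\lambda_1(\sigma)$, so $1\in\Mdef(\sigma)$. On the other hand, the permutation
\[
\pi=(n-1)(n-2)\cdots4\;1\;3\;2\;n,
\]
which is $1324$ when $n=4$, has $\last(\pi)=n$ and $1\notin\Odd(\pi)$. Hence the two distributions differ.
\end{proof}

\section{Proof of Theorem~\ref{thm:color}}\label{sec:color}

Fix $r\ge2$. An \emph{increasing $r$-ary tree} is either empty or of the form $x\langle w;b\rangle$. Here the root $x$ is a positive integer, $w=(w_1,\dots,w_{r-1})$, and $w_1,\dots,w_{r-1},b$ are increasing $r$-ary trees with disjoint sets of labels, all larger than $x$. In this section a \emph{tree} is such a tree, and a \emph{tuple} consists of $r-1$ trees with disjoint label sets. A tuple is \emph{empty} if all its trees are empty.

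The \emph{spine} of $x\langle w;b\rangle$ consists of $x$ and the spine of $b$. Let $\len(T)$ be the number of nodes on the spine of $T$, and let $\tip(T)$ be the largest of them. Both are $0$ for the empty tree. Define $\varphi(w)\in\{0,\dots,r-1\}$ by
\[
\varphi(w)\equiv-\sum_{i=1}^{r-1}i\,\len(w_i)\pmod r.
\]
Put $\psi(w;b)=i$ if $\tip(w_i)$ exceeds $\tip(b)$ and all $\tip(w_j)$ with $j\ne i$. Put $\psi(w;b)=0$ if there is no such $i\in[r-1]$.

Let $y$ be a node of a tree $T$, and let $y\langle w;b\rangle$ be the subtree rooted at $y$. We put $y$ in $\Top(T)$ if $w$ is nonempty, in $\Odd^*(T)$ if $\varphi(w)\ne0$, and in $\Ldef(T)$ if $\psi(w;b)\ne0$. For a tuple, these sets are the unions over its trees. Finally, $\first(x\langle w;b\rangle)$ is $x$ if $w$ is empty, and is $\first(w)$ otherwise. Here $\first(w)$ means $\first(w_i)$ for the nonempty tree $w_i$ with the smallest root.

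\begin{lemma}\label{lem:encode}
There is a bijection $\theta$ from $\Sym_{n,r}$ to the set of tuples with label set $[n]$ such that, for $W=\theta(\sigma,c)$,
\begin{align*}
\Top(W)&=\Desbot(\sigma),&\first(W)&=\first(\sigma),\\
\Odd^*(W)&=\Odd_r(\sigma^{\mathrm{rev}},c),&\Ldef(W)&=\Ldef_r(\sigma,c).
\end{align*}
\end{lemma}

\begin{proof}
Let the parent of a letter be the nearest smaller letter to its right, if there is one. This is the mirror image of the classical bijection between permutations and increasing forests \cite[Section~1.5]{Sta}. Regard the roots as siblings. The children of $x$ are the right-to-left minima of $\lambda_x(\sigma)$, and the largest of them is $\last(\lambda_x(\sigma))$. The letter $x$ and its larger siblings are the right-to-left minima of $x\rho_x(\sigma)$. One reaches $\first(\sigma)$ by starting at the smallest root and moving to the smallest child for as long as possible.

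Define trees $T_x=x\langle w;b\rangle$ by downward induction on $x$. Let $b=T_y$, where $y$ is the next larger sibling of $x$ with color $c(x)$. Let $w_i=T_z$, where $z$ is the smallest child of $x$ with color $i$. The $i$th tree of $W$ is $T_z$ for the smallest root $z$ of color $i$. In each case we take the empty tree if the required letter does not exist. The spine of $w_i$ then consists of the children of $x$ of color $i$, and the spine of the $i$th tree of $W$ consists of the roots of color $i$. This describes the inverse map, and the four equalities follow from the previous paragraph.
\end{proof}

Consider trees on a label set whose two smallest elements are $x<m$. For a tuple $a$, write $a[i\leftarrow T]$ for the result of replacing $a_i$ by $T$. Given tuples $w,a$ and a tree $b$ that together use each remaining label once, set
\begin{align*}
J_0(w,a,b)&=A_0(w,a,b)=x\bigl\langle w;\,m\langle a;b\rangle\bigr\rangle,\\
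J_i(w,a,b)&=x\bigl\langle a[i\leftarrow m\langle w;a_i\rangle];\,b\bigr\rangle&&(1\le i<r),\\
A_i(w,a,b)&=x\bigl\langle a[i\leftarrow m\langle w;b\rangle];\,a_i\bigr\rangle&&(1\le i<r).
\end{align*}
The node $m$ is always a child of $x$, and $i$ records its position. So every tree on this label set has exactly one expression $J_i(w,a,b)$ and exactly one expression $A_i(w,a,b)$. Define the $J$-type and the $A$-type as in Sec.~\ref{sec:main}. For $p,q\in\{0,\dots,r-1\}$, let
\[
\tau_0(p,q)=\bigl(\chi(p\ne0),\chi(q\ne0)\bigr),\qquad
\tau_i(p,q)=\bigl(\chi(q\ne i),\chi(p\ne0)\bigr)\quad(1\le i<r).
\]

\begin{lemma}\label{lem:rtypes}
The $J$-type of $J_i(w,a,b)$ is $\tau_i(\varphi(w),\varphi(a))$. The $A$-type of $A_i(w,a,b)$ is $\tau_i(\psi(w;b),\psi(a;b))$. Moreover, Lemma~\ref{lem:types}{\upshape(iii)} holds for these trees, with elements of $\Top$ in place of descent bottoms and with $i\ge1$ in place of $i=1$.
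\end{lemma}

\begin{proof}
The last assertion, the second entries of both types, and the $J$-type for $i=0$ are immediate from the definitions. For $i\ge1$, replacing $a_i$ by $m\langle w;a_i\rangle$ lengthens the $i$th spine by one. This lowers $\varphi(a)$ by $i$ modulo $r$, which gives the first entry of the $J$-type.

For the $A$-type, note that both $m\langle a;b\rangle$ and $m\langle w;b\rangle$ have tip $\max(m,\tip(b))$, and that all labels in $w$ and $a$ exceed $m$. Hence $\psi(w;m\langle a;b\rangle)=\psi(w;b)$, which settles $i=0$. For $i\ge1$, the root $x$ lies outside $\Ldef$ exactly when $\tip(a_i)$ exceeds $\max(m,\tip(b))$ and all $\tip(a_j)$ with $j\ne i$. This is the condition $\psi(a;b)=i$.
\end{proof}

For each $(p,q)$ we list $0,\dots,r-1$ as $e_0(p,q),\dots,e_{r-1}(p,q)$. The first two terms are given by the table, and the others follow in increasing order.
\[
\begin{array}{c|cccc}
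&p=0,\ q=0&p=0,\ q\ne0&p\ne0,\ q=0&p\ne0,\ q\ne0\\\hline
e_0&1&0&0&q\\
e_1&0&q&1&0
\end{array}
\]
In every column, $\{0,q\}\subseteq\{e_0,e_1\}$. Substituting into the definition of $\tau_i$ gives the following analogue of Lemma~\ref{lem:diag}:
\begin{equation}\label{eq:decouple}
\tau_{e_h(p,q)}(p,q)=
\begin{cases}
\bigl(\chi(q=0),\chi(q\ne0)\bigr)&\text{if }h=0,\\
\bigl(\chi(p\ne0),\chi(p\ne0)\bigr)&\text{if }h=1,\\
\bigl(1,\chi(p\ne0)\bigr)&\text{if }h\ge2.
\end{cases}
\end{equation}

{\bf The construction of the map $\Phi_r$.}
The map $\Phi_r$ fixes trees with at most one node, and acts on a tuple tree by tree. For $T=J_i(w,a,b)$, define $h$ by $i=e_h(\varphi(w),\varphi(a))$. Set $\Phi_r(T)=A_{i'}(w',a',b')$, where $w',a',b'$ are given as follows.
\begin{itemize}
\item {\bf Case 1: $w$ is empty.} Put $w'=w$ and $x\langle a';b'\rangle=\Phi_r(x\langle a;b\rangle)$.
\item {\bf Case 2: $w$ is nonempty and $a$ is empty.} Put $x\langle w';b'\rangle=\Phi_r(x\langle w;b\rangle)$ and $a'=a$.
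\item {\bf Case 3: $w,a$ are nonempty and $h\ge1$.} Put $x\langle w';b'\rangle=\Phi_r(x\langle w;b\rangle)$ and $a'=\Phi_r(a)$.
\item {\bf Case 4: $w,a$ are nonempty and $h=0$.} Put $w'=\Phi_r(w)$ and $x\langle a';b'\rangle=\Phi_r(x\langle a;b\rangle)$.
\end{itemize}
We take $i'=i$ in Cases~1 and~2, and $i'=e_h(\psi(w';b'),\psi(a';b'))$ in Cases~3 and~4.

\begin{theorem}\label{thm:Phir}
The map $\Phi_r$ is a bijection on the trees with any given label set, and for nonempty $T$,
\[
(\Top,\Odd^*,\first)T=(\Top,\Ldef,\first)\Phi_r(T).
\]
The same holds for tuples.
\end{theorem}

\begin{proof}
Since $\Phi_r$ preserves the label set of each tree, and hence its root, the statement for tuples follows from the statement for their trees. For trees we use induction on the number of nodes. Membership of a node in $\Top$, $\Odd^*$ or $\Ldef$ depends only on the subtree rooted there. So the required equalities of sets hold outside $\{x,m\}$.

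By induction, $w'$ is empty exactly when $w$ is, and $\first(w')=\first(w)$ otherwise. The same is true of $a'$ and $a$. The last assertion of Lemma~\ref{lem:rtypes} now shows that $\Top$ and $\first$ are preserved: we have $i'=i$ in Cases~1 and~2, and the index is irrelevant in Cases~3 and~4.

Let $(p,q)=(\varphi(w),\varphi(a))$ and $(p',q')=(\psi(w';b'),\psi(a';b'))$. By induction, $\chi(q\ne0)=\chi(q'\ne0)$ in Cases~1 and~4, and $\chi(p\ne0)=\chi(p'\ne0)$ in Cases~2 and~3. Hence the $J$-type of $T$ equals the $A$-type of $\Phi_r(T)$ in Cases~3 and~4, by~\eqref{eq:decouple}. It does so in Case~2 as well, because there $q=q'=0$ and $i'=i$.

In Case~1 we have $p=p'=0$, so the types agree when $i=0$ or $q=q'$. For $r\ge3$ it may happen that $q$ and $q'$ are distinct and nonzero. \emph{We complete the construction by prescribing that, in this one situation, $i'$ is the image of $i$ under the transposition of $q$ and $q'$, instead of $i$ itself.} Then $i'=0$ if and only if $i=0$, which is all that the argument for $\Top$ and $\first$ requires. Also $i'=q'$ if and only if $i=q$, so $\tau_{i'}(0,q')=\tau_i(0,q)$.

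Finally, $\Phi_r(T)$ determines $i',w',a',b'$, and hence $p'$ and $q'$. If $w'$ and $a'$ are both nonempty, it also determines $h$. So we know which case was used, and we recover $w,a,b$ by induction. These give $p$ and $q$, and then $i$. Thus $\Phi_r$ is injective, hence bijective.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:color}}]
By Lemma~\ref{lem:encode} and Theorem~\ref{thm:Phir}, the map
\[
\Psi_r(\pi,c)=\theta^{-1}\bigl(\Phi_r(\theta(\pi^{\mathrm{rev}},c))\bigr)
\]
is a bijection with the required property.
\end{proof}

\section{Proof of Theorem~\ref{thm:gf}}\label{sec:gf}

As in~\cite{HHSSY,LWY}, we split a permutation at its smallest letter and keep track of a parity. Here the relevant parity is that of the number of left-to-right minima. Let $\eta(\pi)$ be $1$ or $-1$ according as this number is even or odd. Put
\[
\alpha=\frac{t(1+s)}2,\qquad\beta=\frac{t(1-s)}2,\qquad\gamma=1-t,
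\]
so that $\delta^2=\gamma^2-4\alpha\beta$. In this section a prime denotes a derivative. From $C'=\delta^2H/2$ and $H'=C/2$ we get
\begin{equation}\label{eq:NZ}
N'=\tfrac{\gamma}{2}N+\beta Z,\qquad Z'=-\tfrac{\gamma}{2}Z-\alpha N,\qquad N(0)=Z(0)=1.
\end{equation}
Define
\[
D(z)=\sum_{n\ge0}\sum_{\pi\in\Sym_n}t^{\asc(\pi)}s^{\odd(\pi)}\frac{z^n}{n!}.
\]
Let $\bar D$, $\bar F$ and $\bar G$ be obtained from $D$, $F$ and $G$ by multiplying the term of each $\pi$ by $\eta(\pi)$.

\begin{lemma}\label{lem:system}
We have $D=N/Z$ and $\bar D=Z/N$. If $(U,\bar U,z)$ is $(F,\bar F,x+y)$ or $(G,\bar G,x+v+y)$, then
\begin{equation}\label{eq:system}
\frac{\partial U}{\partial x}=D(z)(\alpha U+\beta\bar U),\qquad
\frac{\partial\bar U}{\partial x}=-\bar D(z)(\alpha U+\beta\bar U).
\end{equation}
\end{lemma}

\begin{proof}
Write $\pi=u1w$. Then $\eta(\pi)=-\eta(u)$. By locality, the weight $t^{\asc(\pi)}s^{\odd(\pi)}$ is the product of the weights of $u$ and $w$ and a factor for the letter $1$. This factor is $\alpha+\beta\eta(w)$ if $w\ne\ew$, and it is $1=\alpha+\beta+\gamma$ if $w=\ew$. Therefore
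\[
D'=D(\alpha D+\beta\bar D+\gamma),\qquad
\bar D'=-\bar D(\alpha D+\beta\bar D+\gamma).
\]
Since $D(0)=\bar D(0)=1$, it follows that $D\bar D=1$ and $D'=\alpha D^2+\gamma D+\beta$. By~\eqref{eq:NZ}, the series $N/Z$ satisfies the same equation and initial condition, so $D=N/Z$.

Differentiating $U$ with respect to $x$ selects the permutations with $\last(\pi)>1$ and removes the letter $1$ from the count. In such a permutation $w$ contains the last letter. In the case of $G$ it contains the penultimate letter too, since that letter is larger still. The other letters are shared freely between $u$ and $w$. By the multinomial theorem, $u$ contributes $D(z)$ to the unsigned count and $-\bar D(z)$ to the signed count. The word $w$ and the letter $1$ together contribute $\alpha U+\beta\bar U$. This proves~\eqref{eq:system}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:gf}}]
In either case of Lemma~\ref{lem:system}, put $f=Z(z)U$ and $g=N(z)\bar U$. By~\eqref{eq:NZ}, the system~\eqref{eq:system} becomes one with constant coefficients:
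\begin{equation}\label{eq:fg}
\frac{\partial f}{\partial x}=-\tfrac{\gamma}{2}f+\beta g,\qquad
\frac{\partial g}{\partial x}=\tfrac{\gamma}{2}g-\alpha f.
\end{equation}
In particular, $\partial^2f/\partial x^2=\delta^2f/4$. The initial values at $x=0$ come from the permutations of the form $u1$.

For $U=F$ we have $F(0,y)=D(y)$ and $\bar F(0,y)=-\bar D(y)$, so $(f,g)=(N(y),-Z(y))$ at $x=0$. By~\eqref{eq:NZ}, the solution of~\eqref{eq:fg} is $(f,g)=(N(y-x),-Z(y-x))$. Thus
\[
F(x,y)=\frac{N(y-x)}{Z(x+y)},\qquad\bar F(x,y)=-\frac{Z(y-x)}{N(x+y)}.
\]
Multiplying the numerator and the denominator of $F$ by $2\delta e^{\delta(x+y)/2}$ gives the second form in~\eqref{eq:F}.

For $U=G$ we have $G(0,v,y)=F(v,y)$ and $\bar G(0,v,y)=-\bar F(v,y)$, so $(f,g)=(N(y-v),Z(y-v))$ at $x=0$. By~\eqref{eq:NZ} and~\eqref{eq:fg},
\[
\frac{\partial f}{\partial x}\Big|_{x=0}=N'(y-v)-\gamma N(y-v).
\]
Since $H(0)=0$ and $H'(0)=1/2$, the solution of $\partial^2f/\partial x^2=\delta^2f/4$ with these initial values is $f=N(x+y-v)-2\gamma H(x)N(y-v)$. This proves~\eqref{eq:G}.
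\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:gamma}}]
Put $\mu=1+st$ and $t_0=(t+st)/\mu^2$, so that $1-2t_0=\delta^2/\mu^2$. Let $F_0$ be the series $F$ with $(t,s)$ replaced by $(t_0,0)$. Since $C$ is even and $H$ is odd, formula~\eqref{eq:F} gives
\[
F_0(\mu x,\mu y)=\frac{(C+\mu H)(y-x)}{Z(x+y)},\qquad
F_0(\mu y,\mu x)=\frac{(C-\mu H)(y-x)}{Z(x+y)}.
\]
As $(C+\mu H)+st(C-\mu H)=\mu N$, we obtain
\[
\mu F(x,y)=F_0(\mu x,\mu y)+st\,F_0(\mu y,\mu x).
\]
By Theorem~\ref{thm:main}, the coefficient of $x^{k-1}y^{n-k}/((k-1)!\,(n-k)!)$ in $F_0(x,y)$ is $\sum_ia_{n,i,k}t_0^i$. Comparing coefficients completes the proof.
\end{proof}

\end{document}
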